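\documentclass[a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\tD}{\widetilde{\Delta}_k(f)}
\newcommand{\D}{\Delta_k(f)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\size}[1]{\lvert #1\rvert}

\title{A sieve for the multiple points of immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, direct proof of Braun's multiple point formula for a generic
  immersion \(f\colon M\looparrowright N\) of even codimension, and of the
  resulting formulas for the signature and characteristic numbers of the
  multiple point manifolds.  Once \(f\) is extended to a local diffeomorphism
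  of its normal disc bundle, the formula reduces to the fact that the signs in
  a permutation group containing a transposition add up to zero.  The proof
  uses no excess intersection theory and no recursion, and it applies to
  arbitrary integral cohomology classes.
\end{abstract}

\section{Introduction}

Throughout, \(M\) and \(N\) are closed oriented smooth manifolds, and
\(f\colon M\looparrowright N\) is a generic (that is, self-transverse)
immersion of even codimension.

\paragraph{Aims}

For \(k\geq 1\), the ordered and unordered \(k\)-tuple point manifolds of \(f\)
are
\begin{align*}
  \tD &= \{(a_1,\dots,a_k)\in M^{\times k} : f(a_1)=\dots=f(a_k),\
         \text{the \(a_i\) are distinct}\},\\
  \D  &= \tD/S_k .
\end{align*}
Write \(i_k\colon\tD\to M^{\times k}\) for the inclusion and
\(j_k\colon\tD\to M\) for the first coordinate.  Braun
\cite[Theorems~1 and~2]{Braun} found a closed formula for the operator
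\(j_{k!}i_k^*\), and obtained from it the signature and the characteristic
numbers of \(\D\).  Our purpose is to give a simpler proof of these results,
stated below as Theorems~\ref{th:numbers} and~\ref{th:main}, in their full
generality.  All the difficulty lies in Theorem~\ref{th:main}.

The proof in \cite[Sections~4 and~5]{Braun} has two stages.  In the first, the
preimage of the diagonal under \(f^{\times k}\) is split into manifolds of
various dimensions, an excess bundle is computed over each, and Ronga's clean
intersection theorem \cite[Proposition~2.2]{Ronga} is applied.  The outcome is
a recursion involving all the operators \(j_{r!}i_r^*\) with \(r\leq k\).  In
the second stage this recursion is inverted in a category of operator-valued
power series.  The proof given here needs neither stage.

\paragraph{Special cases}

Braun's theorems contain the formulas of Sz\H{u}cs
\cite[Theorems~4 and~5]{Szucs} for immersions into Euclidean space, as well as
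Hirzebruch's formula for the virtual signature \cite[9.3]{Hirzebruch}; see
Subsection~\ref{sec:special}.  The classes \(j_{k!}(1)\) are governed by the
older recursion of Herbert \cite{Herbert} and Ronga \cite{Ronga}.  That
recursion was reproved by Eccles and Grant \cite{EG} in the bordism of
immersions, and modulo \(2\)-torsion by Lippner and Sz\H{u}cs \cite{LS1}.
Braun and Lippner \cite{BL} extended it to a recursion for the push-forwards of
the characteristic classes of the multiple point manifolds (we rely on the
account in \cite[Section~2]{LS2}), which gives another route to the
characteristic numbers.

\paragraph{The main idea}

We extend \(f\) to a local diffeomorphism \(F\) of its normal disc bundle, and
consider tuples \((v_1,\dots,v_k)\) with a common image under \(F\).  They form
a manifold, whether or not the \(v_i\) are distinct, and on this manifold each
condition \(v_i=v_j\) is both open and closed.  The tuples with distinct
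entries can therefore be sieved out by an identity between locally constant
functions.  Multiplying that identity by one cohomology class and pushing
forward gives the closed formula, term by term.

Both ingredients have a history.  Eccles and Grant \cite{EG}, building on
Herbert, use the extension \(F\) to split off the diagonal in the double point
case; they then obtain Herbert's recursion by means of operations in bordism.
The sieve is the one used by Li and Wan \cite{LW} to count tuples with distinct
coordinates, and is a form of the classical formula for the M\"obius function
of the partition lattice \cite{Rota}.  The contribution of this note is to
apply the sieve to the thickened space of \(k\)-tuples, before passing to
cohomology.  The routine deductions in Section~\ref{sec:finish} largely follow
\cite[Section~6]{Braun}.

\section{Main results}

\subsection{Notation}

Dimensions may vary from component to component and may be odd; only the
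codimension of \(f\) has to be even everywhere.

\paragraph{Cohomology classes}

Coefficients lie in any commutative ring, for instance \(\mathbb Z\), except
that we use \(\mathbb Q\) for the total Hirzebruch, Pontrjagin and Chern
classes \(L\), \(P\) and \(C\).  The normal bundle of \(f\) is \(\nu\), and its
Euler class is \(e\).  For a class \(z\) with homogeneous parts \(z_i\) and a
sequence \(J=(n_1,\dots,n_l)\), put \(z_J=z_{n_1}\cdots z_{n_l}\).  Thus the
characteristic numbers of \(X\) are \(p_J[X]=\langle P(X)_J,[X]\rangle\) and
\(c_J[X]=\langle C(X)_J,[X]\rangle\).

\paragraph{Orientations}

Normal bundles are always oriented so that tangent space followed by normal
space gives the ambient orientation.  (In rank \(0\) an orientation is a sign,
and this sign is also the Thom class and the Euler class.)

Genericity of \(f\) means that for distinct points \(a_1,\dots,a_k\) with a
common image \(b\), the natural map
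\(T_bN\to\nu_{a_1}\oplus\dots\oplus\nu_{a_k}\) is onto.  Equivalently,
\begin{equation}\label{eq:generic}
  T_{a_1}M\longrightarrow\nu_{a_2}\oplus\dots\oplus\nu_{a_k}
  \quad\text{is onto.}
\end{equation}
The kernel of either map is the tangent space of \(\tD\).  So, if \(\nu_i\) is
the pull-back of \(\nu\) to \(\tD\) by the \(i\)th coordinate, then
\begin{equation}\label{eq:tangent}
  j_k^*TM\cong T\tD\oplus\bigoplus_{i=2}^k\nu_i,
  \qquad
  (fj_k)^*TN\cong T\tD\oplus\bigoplus_{i=1}^k\nu_i .
\end{equation}
Since \(\nu\) has even rank, the two splittings define the same orientation of
\(\tD\).  This is the usual orientation; it is \(S_k\)-invariant and descends
to \(\D\).

\paragraph{Equivalence relations}

We regard an element \(\alpha\) of the set \(\Eq(k)\) of equivalence relations
on \(\{1,\dots,k\}\) as the list \(\Theta_1,\dots,\Theta_r\) of its classes,
ordered by their least elements.  Thus \(r=\size\alpha\) and \(1\in\Theta_1\).
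Put
\[
  e_\alpha=e^{\size{\Theta_1}-1}\times\dots\times e^{\size{\Theta_r}-1}
  \in H^*(M^{\times r}),
  \qquad
  A_\alpha=\prod_{\Theta\in\alpha}(-1)^{\size\Theta-1}(\size\Theta-1)!\,.
\]
The cycles of a permutation \(g\in S_k\) are the classes of a relation
\(\alpha(g)\).  A set of \(l\) elements carries \((l-1)!\) cycles of length
\(l\), each of sign \((-1)^{l-1}\).  Hence
\begin{equation}\label{eq:A}
  A_\alpha=\sum_{g\,:\,\alpha(g)=\alpha}\sgn(g).
\end{equation}

\paragraph{Maps}

The formulas involve two kinds of diagonal and a graph:
\begin{align*}
  \Delta^\alpha&\colon M^{\times\size\alpha}\to M^{\times k},&
  \Delta^\alpha(a)_i&=a_t\quad\text{for } i\in\Theta_t,\\
  d_r&\colon N\to N^{\times r},& d_r(b)&=(b,\dots,b),\\
  \Gamma_r&\colon M\to M\times N^{\times(r-1)},&
  \Gamma_r(a)&=(a,f(a),\dots,f(a)).
\end{align*}

\subsection{The general formula}

The first theorem reduces the invariants of \(\D\) to the operator
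\(j_{k!}i_k^*\).  For \(K=L\), \(P\) or \(C\), set
\[
  K^{(k)}=K(M)\times\bigl(K(\nu)^{-1}\bigr)^{\times(k-1)},
  \qquad
  B_k(f)=f_!j_{k!}i_k^*\Bigl(\bigl(L(\nu)^{-1}\bigr)^{\times k}\Bigr).
\]
The case \(K=C\) is considered only when \(M\) and \(N\) are almost complex,
and then \(C(\nu)=f^*C(N)\,C(M)^{-1}\).

\begin{theorem}[{\cite[Theorem~1]{Braun}}]\label{th:numbers}
  For every \(k\geq1\),
  \begin{align*}
    k!\,\sigma(\D)&=\bigl\langle j_{k!}i_k^*L^{(k)},[M]\bigr\rangle
                   =\bigl\langle L(N)B_k(f),[N]\bigr\rangle,\\
    k!\,p_J[\D]&=\bigl\langle j_{k!}i_k^*\bigl((P^{(k)})_J\bigr),[M]\bigr\rangle,\\
  \intertext{and, in the almost complex case,}
    k!\,c_J[\D]&=\bigl\langle j_{k!}i_k^*\bigl((C^{(k)})_J\bigr),[M]\bigr\rangle.
  \end{align*}
\end{theorem}

The main theorem evaluates this operator.

\begin{theorem}[{\cite[Theorem~2]{Braun}}]\label{th:main}
  Every \(x\in H^*(M^{\times k})\) satisfies
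  \begin{align}
    \label{eq:source}
    j_{k!}i_k^*x&=\sum_{\alpha\in\Eq(k)}A_\alpha\,
      \Gamma_{\size\alpha}^*\bigl(1\times f^{\times(\size\alpha-1)}\bigr)_!
      \bigl(e_\alpha\cdot\Delta^{\alpha*}x\bigr),\\
    \label{eq:target}
    f_!j_{k!}i_k^*x&=\sum_{\alpha\in\Eq(k)}A_\alpha\,
      d_{\size\alpha}^*\bigl(f^{\times\size\alpha}\bigr)_!
      \bigl(e_\alpha\cdot\Delta^{\alpha*}x\bigr).
  \end{align}
  For \(x_1,\dots,x_k\in H^*(M)\) of even degree, and with
  \(x_\Theta=e^{\size\Theta-1}\prod_{i\in\Theta}x_i\), these become
  \begin{align}
    \label{eq:source-product}
    j_{k!}i_k^*(x_1\times\dots\times x_k)&=\sum_{\alpha\in\Eq(k)}A_\alpha\,
      x_{\Theta_1}\prod_{t=2}^{\size\alpha}f^*f_!(x_{\Theta_t}),\\
    \label{eq:target-product}
    f_!j_{k!}i_k^*(x_1\times\dots\times x_k)&=\sum_{\alpha\in\Eq(k)}A_\alpha
      \prod_{\Theta\in\alpha}f_!(x_\Theta).
  \end{align}
\end{theorem}

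For the signature, the outcome is a polynomial in the classes
\(b_i=f_!\bigl(e^{i-1}L(\nu)^{-i}\bigr)\).

\begin{corollary}[{\cite[Corollary~3]{Braun}}]\label{cor:signature}
  With sums over integers \(l\geq1\) and \(l_1,l_2,\ldots\geq0\),
  \begin{align*}
    \sigma(\D)
    &=\sum_{l+\sum il_i=k}\frac{(-1)^{k-1-\sum l_i}}{k\prod_i i^{l_i}\,l_i!}
      \Bigl\langle L(M)\,e^{l-1}L(\nu)^{1-l}\prod_i(f^*b_i)^{l_i},[M]\Bigr\rangle\\
    &=\sum_{\sum il_i=k}\frac{(-1)^{k-\sum l_i}}{\prod_i i^{l_i}\,l_i!}
      \Bigl\langle L(N)\prod_i b_i^{l_i},[N]\Bigr\rangle .
  \end{align*}
\end{corollary}

Sections~\ref{sec:thick} and~\ref{sec:sieve} contain the proof of
Theorem~\ref{th:main}.  Everything else is deduced in
Section~\ref{sec:finish}.

\subsection{Special cases}\label{sec:special}

The following consequences are also from \cite[Section~2]{Braun}.

\paragraph{Several components}

If \(f\) is the disjoint union of immersions \(f_t\colon M_t\looparrowright N\)
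for \(1\leq t\leq l\), then, with \(B_0=1\),
\begin{equation}\label{eq:union}
  \frac{B_k(f)}{k!}=\sum_{k_1+\dots+k_l=k}\ \prod_{t=1}^l\frac{B_{k_t}(f_t)}{k_t!}.
\end{equation}
When the \(f_t\) are embeddings, this gives
\(B_l(f)=l!\prod_tB_1(f_t)\).\footnote{The value \(B_0=1\) and the factor
\(l!\) correct two misprints in \cite[Theorem~4]{Braun}.}  If moreover \(M_t\)
has codimension \(2\) and dual class \(y_t\), then \(B_1(f_t)=\tanh y_t\), and
Theorem~\ref{th:numbers} becomes Hirzebruch's formula
\(\sigma(M_1\cap\dots\cap M_l)=\langle L(N)\prod_t\tanh y_t,[N]\rangle\).

\paragraph{Classes pulled back from the target}

If \(e\) lies in the image of \(f^*\), then
\begin{equation}\label{eq:falling}
  j_{k!}(1)=\prod_{i=1}^{k-1}\bigl(f^*f_!(1)-ie\bigr).
\end{equation}
If \(L(\nu)\) lies there too, then
\(k!\,\sigma(\D)=\langle L(M)L(\nu)^{1-k}j_{k!}(1),[M]\rangle\).

\paragraph{A single summand}

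If \(e=0\), only the term with \(\size\alpha=k\) survives in
\eqref{eq:source}.  If \(f^*f_!=0\), only the term with \(\size\alpha=1\)
survives in \eqref{eq:source-product}.  For an immersion of positive
codimension into a sphere, the latter case applies and \(L(\nu)^{-1}=L(M)\).
This yields Sz\H{u}cs's formula in the form
\[
  \sigma(\D)=\frac{(-1)^{k-1}}{k}\bigl\langle e^{k-1}L(M)^k,[M]\bigr\rangle .
\]

\section{Sketch of proof}

The following picture is only motivation.  Thicken the sheets of \(f\) near a
point of \(N\), and let \(t_1,t_2,\dots\) be their Thom forms.  The \(k\)-tuple
points are represented by the \(k\)th elementary symmetric function of the
\(t_p\).  The power sum \(\sum_pt_p^i\) represents \(f_!(e^{i-1})\), because
the square of a Thom class is its product with the Euler class.  So the
multiple point formula should be the classical expression of an elementary
symmetric function in power sums, which is a signed sum over \(S_k\).

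To treat arbitrary classes and to keep torsion, we use a manifold \(W_k\) of
\(k\)-tuples of thickened sheets.  In Section~\ref{sec:thick} we attach to
\(x\) a class on \(W_k\).  Its push-forward from the tuples with distinct
entries is the left side of \eqref{eq:source}.  Its push-forward from the
tuples fixed by a permutation is a term on the right side.  The sieve in
Section~\ref{sec:sieve} relates the two.

\section{From an immersion to a local diffeomorphism}\label{sec:thick}

\paragraph{Gysin maps}

We use only the basic properties of Poincar\'e duality and Thom classes, for
which see \cite[Chapter~VIII]{Dold}.  Let \(h\colon X\to Y\) be a smooth map of
oriented manifolds without boundary whose dimensions differ by an even number.
It need not be proper.  The Gysin map \(h_!\colon H_c^*(X)\to H_c^*(Y)\) on
compactly supported cohomology is the Poincar\'e dual of \(h_*\).  Gysin maps
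respect compositions and cross products, and satisfy the projection formula
\(h_!(h^*z\cdot y)=z\cdot h_!y\).  We also need two standard facts.

\begin{itemize}
\item[(G1)] If \(s\) is the zero section of an oriented open disc bundle of
  even rank over a closed oriented manifold, with projection \(\pi\) and Thom
  class \(\tau\), then \(s_!y=\tau\cdot\pi^*y\).
\item[(G2)] Let \(h\) be \emph{transverse} to an oriented submanifold
  \(Z\subseteq Y\) that is closed as a subset.  Orient \(Z'=h^{-1}(Z)\) by
  pulling back the normal orientation of \(Z\).  Then
  \((h_!y)|_Z=(h|_{Z'})_!(y|_{Z'})\) in \(H_c^*(Z)\).
\end{itemize}
To recall why (G2) holds: restriction to \(Z\) is Poincar\'e dual to
\(H_*(Y)\to H_*(Y,Y\setminus Z)\) followed by the cap product with the Thom
class of \(Z\).  By transversality, \(h\) pulls this Thom class back to that of
\(Z'\), so (G2) is the naturality of the cap product.  No signs occur, since
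corresponding degrees and dimensions in \(X\) and \(Y\) have equal parity.

\paragraph{The thickening}

Choose a Riemannian metric on \(N\).  The normal exponential map of \(f\) has
invertible differential along the zero section.  As \(M\) is compact, it
restricts to a local diffeomorphism
\[
  F\colon E\to N
\]
on a small open disc bundle \(\pi\colon E\to M\) of \(\nu\).  We view \(M\) as
the zero section, so that \(F|_M=f\), and we orient \(E\) by \(F\).  The Thom
class \(\tau\in H^*_c(E)\) restricts to \(e\) on \(M\), so its image in
\(H^*(E)\) is \(\pi^*e\).  Thus
\begin{equation}\label{eq:thom}
  \tau|_M=e,\qquad \tau^l=\tau\cdot\pi^*e^{l-1}\quad(l\geq1).
\end{equation}

The product \(E_k=M\times E^{\times(k-1)}\) is a disc bundle over
\(M^{\times k}\).  Denote its projection again by \(\pi\), and its zero section
by \(s_k\).  By (G1),
\begin{equation}\label{eq:class}
  s_{k!}x=(1\times\tau\times\dots\times\tau)\cdot\pi^*x .
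\end{equation}
Now let
\[
  W_k=\{(v_1,\dots,v_k)\in E_k : F(v_1)=\dots=F(v_k)\}.
\]
This is the preimage of the graph \(\Gamma_k(M)\) under the
orientation-preserving local diffeomorphism
\[
  \Phi=1\times F^{\times(k-1)}\colon E_k\to M\times N^{\times(k-1)}.
\]
Hence \(W_k\) is a submanifold and a closed subset of \(E_k\), and the first
coordinate \(q\colon W_k\to M\) is a local diffeomorphism.  We orient \(W_k\)
by \(q\).

\emph{Each condition \(v_i=v_j\) defines an open and closed subset of
\(W_k\).}  Closedness is clear.  Near a tuple with \(v_i=v_j\), both
coordinates stay in one open set on which \(F\) is injective.  They have the
same image under \(F\), so they remain equal.  Consequently the sets
\begin{align*}
  W_k^\circ&=\{v\in W_k:\text{the \(v_i\) are distinct}\},\\
  W_k^g&=\{v\in W_k: v_{g(i)}=v_i\text{ for all }i\}\qquad(g\in S_k)
\end{align*}
are open and closed in \(W_k\).

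\paragraph{Main argument}

An open and closed set \(U\subseteq W_k\) has an indicator function
\(\one_U\in H^0(W_k)\).  For \(x\in H^*(M^{\times k})\), define
\begin{equation}\label{eq:I}
  I(U,x)=(q|_U)_!\bigl((s_{k!}x)|_U\bigr)
        =q_!\bigl(\one_U\cdot(s_{k!}x)|_{W_k}\bigr)\in H^*(M).
\end{equation}

\begin{lemma}\label{lem:three}
  Let \(x\in H^*(M^{\times k})\) and \(g\in S_k\), and put
  \(\alpha=\alpha(g)\) and \(r=\size\alpha\).  Then
  \begin{align}
    \label{eq:all}
    I(W_k,x)&=\Gamma_k^*\bigl(1\times f^{\times(k-1)}\bigr)_!\,x,\\
    \label{eq:distinct}
    I(W_k^\circ,x)&=j_{k!}i_k^*x,\\
    \label{eq:fixed}
    I(W_k^g,x)&=I\bigl(W_r,\,e_\alpha\cdot\Delta^{\alpha*}x\bigr).
  \end{align}
\end{lemma}

\begin{proof}
  The local diffeomorphism \(\Phi\) is transverse to \(\Gamma_k(M)\), so (G2)
  gives \(I(W_k,x)=\Gamma_k^*\Phi_!s_{k!}x\).  Since
  \(\Phi s_k=1\times f^{\times(k-1)}\), this is \eqref{eq:all}.

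  Next, \(s_k^{-1}(W_k^\circ)=\tD\).  At a point \((a_1,\dots,a_k)\) of this
  set, \(dq\) identifies the tangent space of \(W_k^\circ\) with \(T_{a_1}M\).
  Its projection to the normal space of \(M^{\times k}\) in \(E_k\) is then the
  surjection \eqref{eq:generic}.  So \(s_k\) is transverse to \(W_k^\circ\),
  and, the rank of \(\nu\) being even, the preimage is oriented as in
  \eqref{eq:tangent}.  By (G2),
  \((s_{k!}x)|_{W_k^\circ}=\iota_!\,i_k^*x\), where
  \(\iota\colon\tD\to W_k^\circ\) is the inclusion.  As \(q\iota=j_k\), we get
  \eqref{eq:distinct}.

  Finally, let \(\delta\colon E_r\to E_k\) be the proper embedding that repeats
  coordinates according to \(\alpha\), so \(\delta(w)_i=w_t\) for
  \(i\in\Theta_t\).  It maps \(W_r\) diffeomorphically onto \(W_k^g\).  This
  diffeomorphism commutes with \(q\), and hence preserves orientation.  Using
  \(\pi\delta=\Delta^\alpha\pi\), \eqref{eq:class} and \eqref{eq:thom}, we find
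  \begin{align*}
    \delta^*s_{k!}x
    &=\bigl(e^{\size{\Theta_1}-1}\times\tau^{\size{\Theta_2}}\times\dots
       \times\tau^{\size{\Theta_r}}\bigr)\cdot\pi^*\Delta^{\alpha*}x\\
    &=(1\times\tau\times\dots\times\tau)\cdot
       \pi^*\bigl(e_\alpha\cdot\Delta^{\alpha*}x\bigr)
     =s_{r!}\bigl(e_\alpha\cdot\Delta^{\alpha*}x\bigr),
  \end{align*}
  with no signs because \(\tau\) has even degree.  Restricting to \(W_r\) and
  applying \(q_!\) gives \eqref{eq:fixed}.
\end{proof}

\section{The sieve identity}\label{sec:sieve}

The indicator functions on \(W_k\) satisfy
\begin{equation}\label{eq:sieve}
  \one_{W_k^\circ}=\sum_{g\in S_k}\sgn(g)\,\one_{W_k^g}.
\end{equation}
Indeed, at a tuple \(v\) the right side is the sum of the signs of the
permutations fixing \(v\).  If the entries of \(v\) are distinct, only the
identity contributes.  Otherwise some transposition fixes \(v\), and
multiplication by it matches the even contributions with the odd ones.

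\begin{proof}[Proof of Theorem~\ref{th:main}]
  Inserting \eqref{eq:sieve} into \eqref{eq:I} and applying
  Lemma~\ref{lem:three} and \eqref{eq:A}, we obtain
  \[
    j_{k!}i_k^*x=I(W_k^\circ,x)=\sum_{g\in S_k}\sgn(g)\,I(W_k^g,x)
    =\sum_{\alpha\in\Eq(k)}A_\alpha\,
      I\bigl(W_{\size\alpha},\,e_\alpha\cdot\Delta^{\alpha*}x\bigr).
  \]
  By \eqref{eq:all}, this is \eqref{eq:source}.

  The map \(f\times1\colon M\times N^{\times(r-1)}\to N^{\times r}\) is
  transverse to \(d_r(N)\), with preimage \(\Gamma_r(M)\); the last \(r-1\)
  factors give the oriented normal space of both submanifolds.  So (G2) yields
  \(f_!\Gamma_r^*=d_r^*(f\times1)_!\), and applying \(f_!\) to
  \eqref{eq:source} gives \eqref{eq:target}.

  If \(x=x_1\times\dots\times x_k\) with factors of even degree, then
  \(e_\alpha\cdot\Delta^{\alpha*}x=x_{\Theta_1}\times\dots\times x_{\Theta_r}\).
  Since Gysin maps respect cross products, \eqref{eq:source} and
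  \eqref{eq:target} turn into \eqref{eq:source-product} and
  \eqref{eq:target-product}.
\end{proof}

\section{Finishing the computation}\label{sec:finish}

\subsection{Proof of Theorem~\ref{th:numbers}}

Over \(\mathbb Q\), the classes \(K=L\) and \(K=P\) are multiplicative.  So
\eqref{eq:tangent} gives
\begin{equation}\label{eq:K}
  K(\tD)=i_k^*K^{(k)}
  =(fj_k)^*K(N)\cdot i_k^*\Bigl(\bigl(K(\nu)^{-1}\bigr)^{\times k}\Bigr).
\end{equation}
In the almost complex case, add \(i_k^*T(M^{\times k})\) to both sides of the
second splitting in \eqref{eq:tangent}.  Taking the splittings orthogonal for
the metric on \(N\), we get an \(S_k\)-equivariant isomorphism
\[
  T\tD\oplus i_k^*\bigl((f^*TN)^{\times k}\bigr)
  \cong(fj_k)^*TN\oplus i_k^*T(M^{\times k}).
\]
Apart from \(T\tD\), all the summands are equivariant complex bundles.  This
defines the stably complex structure of \(\D\), which is that of its natural
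almost complex structure if \(df\) is complex linear.  It also proves
\eqref{eq:K} for \(K=C\).

The map \(\tD\to\D\) is an orientation-preserving covering with \(k!\) sheets,
so each characteristic number of \(\tD\) is \(k!\) times that of \(\D\).  This
includes the signature, by Hirzebruch's theorem
\(\sigma(X)=\langle L(X),[X]\rangle\) \cite[Theorem~8.2.2]{Hirzebruch}.  Every
class \(z\) on \(\tD\) satisfies
\[
  \langle z,[\tD]\rangle=\langle j_{k!}z,[M]\rangle
  =\langle f_!j_{k!}z,[N]\rangle .
\]
Take \(z=L(\tD)\), \(P(\tD)_J\) or \(C(\tD)_J\).  The theorem then follows from
\eqref{eq:K} and the projection formula.\qed

\subsection{Proof of Corollary~\ref{cor:signature}}

By \eqref{eq:A}, the sums in Theorem~\ref{th:main} may be read as signed sums
over \(S_k\).  There are \(k!/\prod_i i^{l_i}l_i!\) permutations with \(l_i\)
cycles of length \(i\) for each \(i\), and their sign is \((-1)^{k-\sum l_i}\).
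So \eqref{eq:target-product}, with all \(x_i=L(\nu)^{-1}\), says that
\begin{equation}\label{eq:B}
  \frac{B_k(f)}{k!}=\sum_{\sum il_i=k}(-1)^{k-\sum l_i}
  \prod_i\frac{b_i^{l_i}}{i^{l_i}\,l_i!}.
\end{equation}
With Theorem~\ref{th:numbers}, this is the second formula.

For the first, use \eqref{eq:source-product} with \(x_1=L(M)\) and
\(x_i=L(\nu)^{-1}\) for \(i>1\).  A cycle of length \(l\) through \(1\) can be
chosen in \((k-1)!/(k-l)!\) ways, and it contributes the factor
\(L(M)e^{l-1}L(\nu)^{1-l}\).  The other elements can be arranged into \(l_i\)
cycles of each length \(i\) in \((k-l)!/\prod_i i^{l_i}l_i!\) ways, and they
contribute \(\prod_i(f^*b_i)^{l_i}\).  The sign is \((-1)^{k-1-\sum l_i}\).
Dividing by \(k!\) gives the stated coefficient.\qed

\subsection{Proof of the special cases}

Formula \eqref{eq:B} is equivalent to the identity of formal power series
\[
  \sum_{k\geq0}B_k(f)\frac{T^k}{k!}
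  =\exp\Bigl(\sum_{i\geq1}(-1)^{i-1}b_i\frac{T^i}{i}\Bigr).
\]
The classes \(b_i\) are additive under disjoint union, which gives
\eqref{eq:union}.  An embedding has no multiple points, so its classes \(B_k\)
vanish for \(k\geq2\).  In codimension \(2\), the normal Euler class of an
embedding \(f_t\) is \(f_t^*y_t\), and therefore
\(B_1(f_t)=f_{t!}f_t^*\bigl((\tanh y_t)/y_t\bigr)=\tanh y_t\).

Suppose now that \(e\) is in the image of \(f^*\), and put \(u=f^*f_!(1)\).  The
projection formula gives \(f^*f_!(e^i)=e^iu\).  So in
\eqref{eq:source-product}, with all \(x_i=1\), a permutation with \(r\) cycles
contributes \((-e)^{k-r}u^{r-1}\).  Build the permutation by adding the
elements \(2,\dots,k\) in turn.  The element \(i+1\) either starts a new cycle,
giving a factor \(u\), or is inserted after one of the \(i\) earlier elements,
giving a factor \(-e\).  This proves \eqref{eq:falling}.  If \(L(\nu)\) is in
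the image of \(f^*\), then \(L(\nu_i)=j_k^*L(\nu)\) for every \(i\).  Hence
\(L(\tD)=j_k^*\bigl(L(M)L(\nu)^{1-k}\bigr)\), and the projection formula gives
the stated signature.\qed

\end{document}
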